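# Suppressing dephasing to arbitrary order in photon-to-spin state transfer by repeated scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** One reflection from a quantum dot in a waveguide maps a frequency-encoded photonic qubit onto a spin, with an error linear in the pure dephasing rate. We show that $N$ reflections from the same undriven emitter, connected by linear optics, reduce this error to $N$th order. Errors from spectral diffusion and emitter loss are suppressed in the same way, and the bandwidth error vanishes identically. We prove that no $N$-pass protocol reaches a higher order. Further passes bring the success probability arbitrarily close to unity, at an optimal rate. Two passes already make the total infidelity second order, including spin dephasing. For published device parameters we estimate a fidelity of 99.7% instead of 97.9%, at a success probability of about 30% instead of 95%.

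## I. Introduction

A quantum network node must load the state of an arriving photon into a memory. Single-photon Raman interaction (SPRINT) does this without driving the memory: a photon reflected from a $\Lambda$-type emitter swaps its state with the two ground states [1–4].

Chan *et al.* [5] analyzed SPRINT for a quantum dot (QD) in a one-sided waveguide. The ground states $|g_1\rangle,|g_2\rangle$ couple to an excited state $|e\rangle$ at frequencies $\omega_1,\omega_2$, and the target operation is

$$(c_a|\omega_1\rangle+c_b|\omega_2\rangle)|g_1\rangle\to|\omega_2\rangle(c_b|g_1\rangle-c_a|g_2\rangle).$$

Their best Choi–Jamiolkowski fidelity, heralded by a photon at $\omega_2$, is given by

$$1-\mathcal F\approx\frac{\gamma_d}{2\Gamma}+\frac{\sigma_e^2}{\Gamma^2}+\frac{\sigma_o^2}{\Gamma^2}+\frac1{8\sigma_o^2T_2^{*2}}+\frac{\Gamma^2}{16\Delta^2},\tag{1}$$

with the variables of Table I. Two contributions are linear. One is pure dephasing. The other is the sum of the third and fourth terms, whose minimum over $\sigma_o$ is $1/(\sqrt2\,\Gamma T_2^*)$.

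| Variable | Description |
|---|---|
| $\Gamma_1,\Gamma_2$ | Decay rates into the waveguide |
| $\kappa,\ \varepsilon$ | Their sum and difference |
| $\gamma$ | Decay rate into other modes, with $\Gamma=\kappa+\gamma$ |
| $\gamma_d$ | Pure dephasing rate |
| $\delta_e,\ \sigma_e$ | Static Gaussian shift of the optical resonance, and its standard deviation |
| $\delta_g,\ \sigma_g$ | The same for the spin splitting, with $\sigma_g=\sqrt2/T_2^*$ |
| $f,\ \sigma_o$ | Normalized photon envelope and its rms bandwidth |
| $\Delta$ | Ground-state splitting |

*Table I. Parameters of the model.*

For related single-reflection gates, static errors can be converted into heralded loss or reduced by symmetry [6,7], and pulse distortion can be balanced between interfering paths [8–10]. These methods do not cancel a phonon scattering event, which erases the qubit but still returns a photon. Repeated scattering has recently been proposed for photon–photon gates [11] and for remote entanglement, where Liu and Plenio [12] reduce the probability of incoherent decay as $1/N$. Error filtration [13,14] also gives a $1/N$ reduction. Exponential suppression is known for carving a specified entangled state with a driven auxiliary atom [15].

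Here we raise the *order* of the error in the transfer of an unknown qubit. The photon is distributed over a few optical paths, which we call rails. In each pass, one superposition of rails is reflected from the QD. The others are reflected from empty cavities of the same linewidth. The spin–photon state has two components, which behave differently.

*Case 1:* The dark component does not excite the QD. It sees a mirror on one rail and cavities on the others, so each pass moves it between rails. This motion is free of excited-state noise.

*Case 2:* The bright component is reflected by an ideal QD exactly as by a cavity, so only errors can move it between rails. We arrange the rails so that errors affect the detected light only if one occurs in every pass.

For excited-state noise of any strength, and for any pulse shape, this gives

$$\boxed{1-\mathcal F\le\frac{\mathbb E[\lambda^N]}{2I_N},\qquad \lambda=\frac{2\gamma_d}{\kappa}+\frac{4\delta_e^2+\gamma^2}{\kappa^2}.}\tag{2}$$

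Here $\mathbb E$ is the noise average, and $I_N\ge(1+4\sigma_o^2/\kappa^2)^{-N}$ is a filter transmission defined below. For narrowband photons, $\varepsilon=0$ and weak noise, the success probability exceeds $1/4$ for every $N$. Longer sequences keep any chosen order while failing with probability $O(N^{-2})$.

With spin dephasing included, two passes and a short Gaussian pulse ($\sigma_o=\kappa/2$, $\gamma=\varepsilon=0$) give, to leading order,

$$1-\mathcal F\approx0.66\frac{\gamma_d^2}{\kappa^2}+2.6\frac{\gamma_d\sigma_e^2}{\kappa^3}+8.6\frac{\sigma_e^4}{\kappa^4}+\frac{0.79}{(\kappa T_2^*)^2}.\tag{3}$$

Both linear terms of Eq. (1) are absent. Optical modulators extend the cancellation of spin dephasing to arbitrary order as well. These statements assume resolved transitions, $\Delta\to\infty$. A finite $\Delta$ adds a term of order $\gamma_d\kappa/\Delta^2$ to Eq. (3).

The construction draws on several older ideas. Comparing a device with a reference and cancelling the difference downstream is Black's feedforward principle [16]. Our near-deterministic sequences use the Zeno rotation of interaction-free measurement [17] and the two-reflection structure of Szegedy's walk [18].

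Section II sets up the scattering problem. Section III derives the fidelities and states the matching limits. Section IV evaluates the results for QD parameters.

## II. Photon scattering formalism

We use the noise model of Ref. [5]. Spin dephasing and finite timing are added in Sec. III C, and finite $\Delta$ in Sec. III D.

### A. Scattering from a noisy emitter

Let $x(t),y(t),z(t)$ be the envelopes of $|\omega_1,g_1\rangle$, $|\omega_2,g_2\rangle$ and $|\omega_2,g_1\rangle$. The bright and dark combinations are

$$\psi_b=\frac{\sqrt{\Gamma_1}\,x+\sqrt{\Gamma_2}\,y}{\sqrt\kappa},\qquad\psi_d=\frac{\sqrt{\Gamma_2}\,x-\sqrt{\Gamma_1}\,y}{\sqrt\kappa}.$$

The excited-state amplitude obeys

$$\dot c=-[\Gamma/2+i\delta_e+i\xi(t)]c+\sqrt\kappa\,\psi_b.$$

The Gaussian frequency noise $\xi$ has $\mathbb E[\xi(t)\xi(t')]=2\gamma_d\delta(t-t')$ and reproduces the Lindblad operator $\sqrt{2\gamma_d}|e\rangle\langle e|$. Reflection leaves $\psi_d$ and $z$ unchanged. It maps $\psi_b$ to $\psi_b-\sqrt\kappa c=(1-2T)\psi_b$, where

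$$(Tg)(t)=\frac\kappa2\int_{-\infty}^te^{-(\Gamma/2+i\delta_e)(t-t')-i\int_{t'}^t\xi}\,g(t')\,dt'.\tag{4}$$

For an ideal emitter, $T$ is the Lorentzian filter

$$L(\omega)=\frac1{1-2i\omega/\kappa},$$

with $\omega$ measured from the carrier. An empty one-sided cavity of linewidth $\kappa$ has the unitary reflection coefficient $R=1-2L$. We define the single-pass error operator $Q=L-T$ and the abbreviations

$$p=2\gamma_d/\kappa,\qquad\ell=\gamma/\kappa,\qquad d=2\delta_e/\kappa,\qquad I_n=\|L^nf\|^2.$$

Jensen's inequality gives the lower bound on $I_N$ quoted below Eq. (2).

We need one exact estimate. The average of Eq. (4) over $\xi$ is the filter $\bar T=(1+\ell+p+id-2i\omega/\kappa)^{-1}$. Integrating $d|c|^2/dt$ over time gives

$$(1+\ell)\|Tg\|^2=\mathrm{Re}\langle g|Tg\rangle$$

for each noise realization. Hence $1-2T$ is a contraction, meaning that it never increases the norm. Averaging the same identity gives

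$$\mathbb E_\xi\|(T-\bar T)g\|^2=\frac p{1+\ell}\|\bar Tg\|^2.$$

Since $L-\bar T=(\ell+p+id)L\bar T$, we obtain

$$\mathbb E_\xi\|Qg\|^2=\frac{p}{1+\ell}\|\bar Tg\|^2+[(\ell+p)^2+d^2]\|L\bar Tg\|^2\le\lambda\|g\|^2.\tag{5}$$

The last step uses $|L|\le1$, $|\bar T|\le(1+\ell+p)^{-1}$ and $\lambda=p+\ell^2+d^2$. As $2Q$ is a difference of two contractions, $\lambda$ may everywhere be replaced by $\min(\lambda,1)$.

### B. The multipass protocol

Clocked switches and a delay line return the photon to the QD in $N$ consecutive time slots. The rail optics act identically on both frequencies, and the reference cavities are resonant at both. The shift $\delta_e$ is common to all passes, whereas $\xi$ is independent between slots.

A sequence is specified by real unit vectors $u_0,\dots,u_{N+1}$ in rail space. The $\omega_1$ component enters in $u_0$. Pass $k$ sends the mode $u_k$ to the QD and all orthogonal modes to cavities. The herald is a photon at $\omega_2$ in $u_{N+1}$.

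Pass $k$ acts as

$$S_k(X_k)=R+2X_k|u_k\rangle\langle u_k|,$$

with $X_k=Q_k$ on $\psi_b$, and $X_k=L$ on $\psi_d$ and $z$. The amplitude from input to output is

$$\mathcal A(X)=\langle u_{N+1}|S_N(X_N)\cdots S_1(X_1)|u_0\rangle=\sum_{J\subseteq\{1,\dots,N\}}2^{|J|}c_JX^J.\tag{6}$$

Here $X^J$ is the ordered product with $X_k$ at the positions $k\in J$ and $R$ elsewhere. For $J=\{k_1<\dots<k_j\}$,

$$c_J=\langle u_{N+1}|u_{k_j}\rangle\cdots\langle u_{k_2}|u_{k_1}\rangle\langle u_{k_1}|u_0\rangle.\tag{7}$$

Define the signal filter and the noise operator by

$$H=\tfrac12[\mathcal A(L)-\mathcal A(0)],\qquad\mathcal N=\tfrac12[\mathcal A(Q)-\mathcal A(0)].$$

Splitting the input $x=f$ into its bright and dark parts gives the output $y=-\chi(H-\mathcal N)f$, where $\chi=\sqrt{1-\varepsilon^2/\kappa^2}$.

The $\omega_2$ component of the qubit must leave with the same envelope. We launch it as

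$$\frac\chi2(1-W)u_0f,\qquad W=(1-2L|u_1\rangle\langle u_1|)\cdots(1-2L|u_N\rangle\langle u_N|).\tag{8}$$

This is a passive causal filter, since each factor of $W$ is a cavity reflection on one mode. The identity $S_k(L)(1-2L|u_k\rangle\langle u_k|)=R$ shows that the output is exactly $z=\chi Hf$.

The heralded state is therefore $c_b\,b\,|g_1\rangle-c_a\,a\,|g_2\rangle$, with photon envelopes

$$a=\chi(H-\mathcal N)f,\qquad b=\chi Hf.\tag{9}$$

For $\mathcal N=0$ the transfer is perfect for every pulse shape and every known asymmetry.

## III. Quantum state transfer fidelity

Applying the heralded map to half of a Bell pair gives the success probability and the Choi–Jamiolkowski fidelity,

$$P=\tfrac12\mathbb E(\|a\|^2+\|b\|^2),\qquad1-\mathcal F=\frac{\mathbb E\|a-b\|^2}{4P}.\tag{10}$$

Let $q^2=\mathbb E\|a-b\|^2/\|b\|^2$. Then $1-\mathcal F\le q^2/2$ always holds. For $q<1$, the triangle inequality gives $\mathbb E\|a\|^2\ge(1-q)^2\|b\|^2$, and so

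$$P\ge(1-q)\|b\|^2,\qquad1-\mathcal F\le\frac{q^2}{4(1-q)}.\tag{11}$$

### A. Excited-state errors to order $N$

Choose the vectors to form a chain: $\langle u_j|u_k\rangle=0$ for $|j-k|\ge2$, except that $u_0$ and $u_{N+1}$ may overlap. By Eq. (7), only the empty set and the full set contribute to Eq. (6). Thus

$$\boxed{H=AL^N,\qquad\mathcal N=A\,Q_N\cdots Q_1,}\qquad A=2^{N-1}\prod_{k=0}^N\langle u_{k+1}|u_k\rangle.\tag{12}$$

At fixed $\delta_e$, the input to $Q_k$ is independent of the noise in slot $k$. Applying Eq. (5) $N$ times gives $q^2\le\mathbb E[\lambda^N]/I_N$, which proves Eq. (2). The launch state (8) simplifies to $\chi\langle u_1|u_0\rangle u_1Lf$, which needs one Lorentzian filter and an attenuator.

For an explicit chain, take orthonormal rails $n_0,\dots,n_N$ and set

$$u_k=\frac{n_{k-1}+n_k}{\sqrt2}\quad(1\le k\le N),\qquad u_0=\frac{Nn_0+n_1-n_2+n_3-\cdots}{\sqrt{N(N+1)}}.$$

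Let $u_{N+1}$ be the image of $u_0$ under $n_k\to n_{N-k}$. The two end overlaps are $\sqrt{(N+1)/2N}$ and the others are $1/2$. Hence $A=(N+1)/2N$, and

$$P\ge(1-q)\chi^2I_N\left(\frac{N+1}{2N}\right)^2.\tag{13}$$

For $N=2$ a better choice uses only two rails:

$$u_0=(1,0),\quad u_1=\frac{(\sqrt2,1)}{\sqrt3},\quad u_2=(0,1),\quad u_3=\frac{(-1,\sqrt2)}{\sqrt3}.\tag{14}$$

It has $A^2=16/27$.

### B. Near-deterministic transfer

We now set $\varepsilon=0$ and consider narrowband photons, for which $\|b\|\to|H(0)|$.

#### 1. Fixed order

For all integers $m,K\ge2$, Appendix A constructs a sequence with $m$ rails and $N=mK$ passes such that

$$|H(0)|^2\ge1-\frac43(m-1)^2\tan^2\frac\pi{2K},\qquad\mathbb E\|\mathcal Nf\|^2\le4^{m-1}\binom Nm^2\mathbb E[\lambda^m].\tag{15}$$

The infidelity is of order $m$, and the failure probability in the weak-noise limit is $O(m^4/N^2)$.

For $m=2$ the error bound can be made independent of $N$:

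$$1-\mathcal F\le\frac{\pi^4}{64P}\mathbb E[\lambda^2],\qquad P\ge\cos^2\frac\pi N-\frac{\pi^2}4[(\ell+p)^2+s],\tag{16}$$

where $s=\mathbb E[d^2]=4\sigma_e^2/\kappa^2$.

#### 2. Fixed noise strength

Both $\mathcal F$ and $P$ can also approach unity without improving the emitter. Consider a block of $m$ passes with $u_k=(n_{k-1}-n_k)/\sqrt2$, where $n_1,\dots,n_m$ are fresh rails. It carries $n_0$ to $n_m$ with amplitude $(-1)^mX_m\cdots X_1$, and multiplies all rails outside the block by $R^m$. After the block we abandon $n_0,\dots,n_{m-1}$ and rename $n_m$ as $n_0$.

Apply $K$ such blocks to a two-rail photon. In block $j$, choose $n_0$ perpendicular to the direction at angle $j\pi/(K+1)$. Inject and detect at angle zero.

At $\omega=0$, a block acts on the dark component as $(-1)^m$. On the noiseless bright component it acts as $(-1)^m$ times the projector onto the $j$th direction. Therefore

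$$|H(0)|=\frac12\left[1+\cos^{K+1}\frac\pi{K+1}\right]\ge1-\frac{\pi^2}{4(K+1)}.$$

A noisy block differs from a noiseless one by a product of $m$ error operators, and every block is a contraction. Replacing the blocks one at a time gives

$$\mathbb E\|\mathcal Nf\|^2\le\frac{K^2}4\mathbb E[\lambda^m].\tag{17}$$

Suppose $\lambda\le\lambda_0<1$. Choosing first $K$ and then $m$ makes the failure probability arbitrarily small, with an infidelity exponentially small in $m$. For Gaussian spectral diffusion, $\mathbb E[\min(\lambda,1)^m]$ exceeds $\lambda_0^m$ by at most the tail probability $\Pr(\lambda>\lambda_0)$.

### C. Spin dephasing error

As in Ref. [5], a spin echo after the transfer removes the precession that follows a predetermined time $t_0$. We set $\varepsilon=0$ and count orders with one small parameter,

$$\eta=\max\{\gamma_d/\kappa,\ \sigma_e^2/\kappa^2,\ \gamma^2/\kappa^2,\ 1/(\kappa T_2^*)\}.$$

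#### 1. Finite slots

Let each slot have length $\tau$, with $t$ measured from its center. Assume that $\|e^{\kappa|t|/4}f\|$ is finite.

The kernels of $T$ and $L$ are bounded by $(\kappa/2)e^{-\kappa(t-t')/2}$, so each at most doubles this weighted norm. For a fixed sequence, the amplitude outside a slot is thus $O(e^{-\kappa\tau/8})$. So is the amplitude stored in the QD or the cavities at the slot edges. The actual device differs from the description in Sec. II only in the fate of these parts. Since no step increases the norm, $a$ and $b$ change by $O(e^{-\kappa\tau/8})$.

With energies measured from $|g_1\rangle$, the spin noise is a perturbation of norm $|\delta_g|$ acting for a time $N\tau$. Taking $t_0$ at the end of the sequence, it changes $a$ by at most $|\delta_g|N\tau$ and leaves $b$ unchanged.

Now choose $\kappa\tau=8\ln(1/\eta)$. Every fixed sequence of order $m\ge2$ then has total infidelity $O(\eta^2\ln^2\eta)$. By Sec. III B, this is attainable at any prescribed success probability below one.

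#### 2. Two passes

For two passes an exact calculation removes the logarithm. In the frame of the precessing spin, pass $k$ produces the field $e_k=T_k(\Theta_kx+\Theta_k^*y)$, where $x,y$ are the components along $u_k$. It subtracts $\Theta_k^*e_k$ from $x$ and $\Theta_ke_k$ from $y$. The phases are

$$\Theta_{1,2}=\Theta e^{\mp i\phi/2},\qquad\Theta=e^{i\delta_g(t-t_0)/2},\qquad\phi=\delta_g\tau/2,$$

with $t_0$ measured from the midpoint between the two slot centers. Writing $\alpha_k=\langle u_{k+1}|u_k\rangle$, we find

$$e_1=\alpha_0T_1\Theta_1f,\qquad e_2=2\alpha_1T_2(\alpha_0\Theta_2Lf-e_1\cos\phi),$$

$$a=\alpha_2(2\alpha_1L\Theta_1e_1+\Theta_2e_2).$$

Let $L_\pm=L(\omega\pm\delta_g/2)$, so that $L\Theta=\Theta L_-$ and $\Theta L=L_+\Theta$. Substituting $T_k=L-Q_k$ gives

$$a=A\,\Theta\left[L^2+V-U_-Q_1-Q_2U_+-Q_2Q_1\cos\phi\right]\Theta f,\tag{18}$$

$$U_\pm=e^{\pm i\phi}L_\pm-L\cos\phi,\qquad V=L(U_++U_-)-(1-\cos\phi)L^2.$$

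Put $\tau'=\tau+4/\kappa$. From $|L'|\le2/\kappa$ and $|L''|\le8/\kappa^2$ we have

$$|U_\pm|\le|\delta_g|\tau'/2,\qquad|V|\le\delta_g^2\tau'^2/8.$$

The outer phases satisfy

$$\|(\Theta L^2\Theta-L^2)f\|\le\tfrac12|\delta_g|\left(\|(t-t_0)f\|+\|(t-t_0)L^2f\|\right).$$

Together with Eq. (5), these bounds give $q=O(\eta)$ for the slot length above. Hence

$$\boxed{1-\mathcal F=O(\eta^2)\quad\text{(two passes).}}\tag{19}$$

To find the coefficients, expand $Q$ to lowest order. It has a coherent part $(\ell+id)L^2$ and a fluctuating part. Acting on $g$, the latter produces light of weight $p\|Lg\|^2$ with a spectrum proportional to $|L|^2$. The averages of $|L|^2$ and $|L|^4$ over that spectrum are $1/2$ and $3/8$. Also, $\Theta L^2\Theta-L^2\approx i\delta_gL(t-t_0)L$. Therefore

$$\begin{aligned}4I_2(1-\mathcal F)\approx{}&\tfrac12p^2I_1+p(s+\ell^2)\left(I_3+\tfrac38I_1\right)+(3s^2+2s\ell^2+\ell^4)I_4\\&+\sigma_g^2\|L(t-t_0)Lf\|^2.\end{aligned}\tag{20}$$

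For a Gaussian pulse with $\sigma_o=\kappa/2$,

$$I_1=\sqrt{\pi e/2}\,\mathrm{erfc}(1/\sqrt2)=0.656.$$

Integration by parts gives $I_2=1/2$, $I_3=(I_1+2I_2)/4=0.414$ and $I_4=(I_2+4I_3)/6=0.359$. At the best $t_0$,

$$\kappa^2\|L(t-t_0)Lf\|^2=I_1+3I_2-4I_3^2/I_2=0.785.$$

These values yield Eq. (3), with $P\to8/27$.

Some higher-order terms are enhanced by the slot length and matter when $T_2^*$ is short. They follow from $U_\pm\approx\pm i\delta_gL(\tau/2+L/\kappa)$ and $V\approx-\delta_g^2L^2(\tau+4L/\kappa)^2/8$. To lowest order, they add at most

$$\tfrac14p\,\sigma_g^2\tau'^2\left(I_2+\tfrac12I_1\right)+\tfrac3{64}\sigma_g^4\tau'^4I_2\tag{21}$$

to the right side of Eq. (20). We omit the interference of $V$ with $Q_2Q_1$. It is proportional to $\ell^2-s$ and lowers the error for the parameters of Sec. IV.

#### 3. Arbitrary order

Clocked optical modulators allow spin dephasing to be cancelled to any order $m$. In this variant only $\omega_1$ light is sent to the QD.

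Measure energies from $|g_1\rangle$ and absorb $\delta_g/2$ into $\delta_e$. Put $\vartheta=\delta_g\tau$ and $t_k=k+t/\tau$. An envelope $g$ sent in slot $k$ returns as $(1-T_k)g$ at $\omega_1$ and as $-e^{i\vartheta t_k}T_kg$ at $\omega_2$. Interfering the former with a tapped copy $(1-L)g$ makes the error signal $Q_kg$ available at $\omega_1$.

Suppose a stage starts with $\omega_1$ envelopes $g_0,\dots,g_{m-1}$, and define $G=\sum_j\vartheta^jg_j$. Split each $g_j$ among $m$ slots of its own. On these slots choose modulation functions $c_{jk}(t)$ with

$$\sum_kc_{jk}(t)\frac{(it_k)^l}{l!}=\delta_{jl},\qquad0\le l<m.$$

This Vandermonde system has a nonzero determinant independent of $t$. Within a slot, its solutions are bounded by constants that depend only on $m$.

Modulate the $\omega_2$ outputs and add them. Taylor's theorem gives

$$Y=\sum_{j,k}c_{jk}e^{i\vartheta t_k}(L-Q_k)g_j=LG-G'+O(|\vartheta|^m),$$

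$$G'=\sum_{l<m}\vartheta^lg_l',\qquad g_l'=\sum_{j,k}c_{jk}\frac{(it_k)^l}{l!}Q_kg_j.$$

The envelopes $g_l'$ can be formed from the error signals without knowing $\vartheta$, and they feed the next stage. By Eq. (5), each stage reduces their rms norm by a factor $O(\sqrt\lambda)$.

Start with $G_1=f$ and run $m$ stages, using at most $m^3$ passes. The filtered outputs telescope:

$$\sum_{n=1}^mL^{m-n}Y_n=L^mf-G_{m+1}+O(|\vartheta|^m).$$

The $\omega_2$ component of the qubit bypasses the QD through the filter $L^m$.

Beam splitters and attenuators realize all these linear combinations up to constant factors that depend only on $m$. Choosing $\kappa\tau=4m\ln(1/\eta)$, we obtain

$$\boxed{1-\mathcal F=O\!\left(\mathbb E[\lambda^m]+(\tau/T_2^*)^{2m}+e^{-\kappa\tau/4}\right)=O(\eta^m).}\tag{22}$$

The success probability stays bounded away from zero as $\eta\to0$. It can be very small for large $m$, so Eq. (22) is an existence result rather than a practical design.

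### D. Off-resonant scattering

We treat finite $\Delta$ for the two-pass sequence, in lowest-order perturbation theory. The component $z$ acquires a phase of magnitude $\kappa/2\Delta$ at the QD, which is the origin of the last term of Eq. (1). This response is deterministic and can be compensated in the launch filter.

Two processes involving a phonon then remain. Both herald the wrong spin state.

- The $\omega_1$ input dephases in the first pass, and the Lorentzian tail of its emission falls at $\omega_2$ with the spin in $|g_1\rangle$. The detection probability is $A^2pI_1(\kappa/2\Delta)^2$.
- The $\omega_2$ input excites the QD off resonance and dephases in the second pass. The detection probability is one quarter as large. The same event in the first pass produces bright light in $u_1$, which is rejected.

The added infidelity is $5\gamma_d\kappa I_1/(16\Delta^2I_2)$.

### E. Optimality

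Consider a general $N$-pass protocol with one photon and an undriven spin that starts in $|g_1\rangle$. We allow arbitrary linear optics before, between and after the passes, including filters, modulators and frequency conversion. We also allow any final measurement of the photon, followed by an outcome-dependent spin rotation. Appendix B proves three limits.

1. If a fixed protocol has $\mathcal F>1/2$ without noise, then pure dephasing alone causes
$$1-\mathcal F\ge C(\gamma_d/\kappa)^N\tag{23}$$
for small $\gamma_d$, with a protocol-dependent $C>0$. The order in Eq. (2) is therefore optimal. In particular, no single-pass protocol removes the linear term.
2. A two-pass protocol that is insensitive to first-order errors has $P\le16/27$. Equation (14) attains this value.
3. An $N$-pass protocol with that property has $1-P\ge1/(4N^2+1)$. The $N^{-2}$ scaling of Eq. (15) is therefore optimal at every fixed order $m\ge2$.

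Statement 1 holds for arbitrary pulses. Statements 2 and 3 concern narrowband resonant scattering with $\varepsilon=0$.

## IV. Experimental considerations

The two-pass sequence requires a two-rail interferometer, a reference cavity, a launch filter and a delay of 7–10 ns. Its switches can be replaced by fixed beam splitters if only clicks in the correct slot are accepted. This multiplies $a$ and $b$ by the same constant, giving a fully static device with the same fidelity and a lower $P$.

We take the parameters of Ref. [5]: $\Gamma=2.48\ \mathrm{ns}^{-1}$, $\gamma=0.05\ \mathrm{ns}^{-1}$, $\gamma_d=0.03\ \mathrm{ns}^{-1}$, $\sigma_e=0.1\ \mathrm{ns}^{-1}$, $\Delta/2\pi=7.3$ GHz and $\varepsilon=0$. All numbers below are evaluations of the analytical formulas, with lossless external optics.

Table II isolates the excited-state noise. The required moments $\mathbb E[\lambda^N]$ are $1.11\times10^{-3}$, $4.4\times10^{-5}$ and $2.0\times10^{-6}$ for $N=2,3,4$. The last row improves on the single pass in both fidelity and success probability.

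| Protocol | $1-\mathcal F$ | $P$ |
|---|---|---|
| Single pass [5] | $\approx7.7\times10^{-3}$ | $\approx0.965$ |
| Chain, $N=2$ | $\le2.9\times10^{-4}$ | $\ge0.57$ |
| Chain, $N=3$ | $\le1.2\times10^{-5}$ | $\ge0.44$ |
| Chain, $N=4$ | $\le5.2\times10^{-7}$ | $\ge0.39$ |
| Eq. (16), $N=40$ | $\le1.8\times10^{-3}$ | $\ge0.97$ |

*Table II. Narrowband limit with $T_2^*,\Delta\to\infty$. The inequalities are nonperturbative.*

Table III includes spin dephasing and finite $\Delta$, using Eqs. (20) and (21) and Sec. III D with $\sigma_o=\kappa/2$. The value $T_2^*=21.4$ ns is that of Ref. [5]. The value 125 ns is representative of QD spins under nuclear-spin feedback [19].

We use $\kappa\tau=18$ and $24$, respectively, and place the pulse peak a quarter of the way into the slot. The excitation remaining at a late time $t$ after the peak is $\sqrt{8\pi e}\,e^{-\kappa t}$. The probability of missing the first slot is then below $2\times10^{-5}$ and $2\times10^{-7}$, and we neglect it. The last slot can be left open.

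| $T_2^*$ | $1-\mathcal F$, Ref. [5] at optimal $\sigma_o$ | $1-\mathcal F$, two passes |
|---|---|---|
| 21.4 ns | $2.1\times10^{-2}$ ($P\approx0.95$) | $3\times10^{-3}$ ($P\approx0.3$) |
| 125 ns | $1.0\times10^{-2}$ ($P\approx0.96$) | $2.5\times10^{-4}$ ($P\approx0.3$) |

*Table III. Perturbative estimates with all emitter imperfections included.*

At these coherence times the gain in fidelity costs success probability. The near-deterministic sequences need $N\tau\ll T_2^*$ and low loop loss, which go beyond the parameters of Table III. Loss common to all rails and frequencies affects only $P$. The optics must also be stable: a relative amplitude or phase error $\zeta$ between $a$ and $b$ contributes about $\zeta^2/4$.

A single pass can also be improved by a heralding filter much narrower than $\kappa$. This reduces the coefficient of the linear dephasing term, but requires long pulses and leaves the $\sigma_e^2/\Gamma^2$ term in place. We have not optimized over such variants, and the tables compare only with Ref. [5].

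## V. Conclusion

The linear dephasing error of SPRINT is a consequence of scattering only once. With $N$ passes, the excited-state contribution to the heralded error becomes an exact product of $N$ single-pass errors, and no higher order is possible. Longer sequences make the transfer nearly deterministic. Two passes on two rails already give a total infidelity of second order, which makes them the natural candidate for an experimental test.

## Appendix A: Sequences with failure probability $O(N^{-2})$

We prove Eqs. (15) and (16).

*Proof:*

**(1) The vectors.** Put $n=m-1$ and $\theta=\pi/2K$. Let $\mu_0=\mu_n=1/\sqrt2$, and $\mu_j=1$ for $0<j<n$. Let $B$ be the symmetric tridiagonal matrix with zero diagonal and $B_{j,j+1}=1/(2\mu_j\mu_{j+1})$. For any numbers $h_j$,

$$\sum_kB_{jk}\mu_kh_k=\tfrac12\mu_j(h_{j-1}+h_{j+1}),\tag{A1}$$

where $h_{-1}=h_1$ and $h_{n+1}=h_{n-1}$. In particular $B\mu=\mu$, so $\|B\|=1$ by the Perron–Frobenius theorem. Hence $1-B\cos\theta$ is positive definite, and is the Gram matrix of unit vectors $v_0,\dots,v_n\in\mathbb R^m$.

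One period of the sequence addresses all $v_j$ with odd $j$, then all with even $j$. We use $K$ periods. Choose $u_0\perp v_1,\dots,v_n$ and $u_{N+1}\perp v_0,\dots,v_{n-1}$.

**(2) The noise.** A nonzero $c_J$ with $J\ne\emptyset$ must lead from $v_0$ to $v_n$ through equal or neighboring vectors. Thus $|J|\ge m$.

Group the terms of Eq. (6) by the first $m$ elements of $J$. Within a group, the later passes sum to a product of the contractions $S_k(Q_k)$. By Eq. (5), each of the $\binom Nm$ groups has rms norm at most $(2\sqrt\lambda)^m$ at fixed $\delta_e$. This gives the noise bound in Eq. (15).

**(3) The signal.** At $\omega=0$, $S_k(L)=-(1-2|u_k\rangle\langle u_k|)$. Vectors of equal parity are orthogonal. Up to a sign, one period therefore acts as

$$\mathcal C=(1-2\Pi_{\rm e})(1-2\Pi_{\rm o}),$$

where $\Pi_{\rm e}$ and $\Pi_{\rm o}$ project onto the spans of the even and odd vectors. It follows that

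$$|H(0)|=\tfrac12|\langle u_{N+1}|1-\mathcal C^K|u_0\rangle|.$$

Let $v_{\rm e}$ and $v_{\rm o}$ be the sums of $\mu_jv_j$ over even and odd $j$. Both have squared norm $n/2$. From $B\mu=\mu$,

$$\Pi_{\rm e}v_{\rm o}=-v_{\rm e}\cos\theta,\qquad\Pi_{\rm o}v_{\rm e}=-v_{\rm o}\cos\theta.$$

In their plane, $\mathcal C$ is a product of two reflections at angle $\theta$, and hence a rotation by $2\theta$. Thus $\mathcal C^Kv=-v$ for $v=v_{\rm e}+v_{\rm o}$, whose squared norm is $n(1-\cos\theta)$.

Define $\zeta>0$ by $\cosh\zeta=1/\cos\theta$, and set $\tilde u=\sum_j\mu_j\cosh[(n-j)\zeta]\,v_j$. Equation (A1) gives

$$\langle v_j|\tilde u\rangle=\delta_{j0}\,\mu_0\tanh\zeta\,\sinh n\zeta.$$

We may therefore take $u_0=\tilde u/\|\tilde u\|$, and

$$w\equiv\frac{\langle v|u_0\rangle^2}{\|v\|^2}=\frac{\tanh n\zeta}{2n\tanh(\zeta/2)}\ge1-\frac{n^2\zeta^2}3.$$

By the symmetry $j\to n-j$, $u_{N+1}$ has the same overlap with $v$.

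The operator $(1-\mathcal C^K)/2$ fixes $v$ and is a contraction on its orthogonal complement. Hence $|H(0)|\ge2w-1$, which implies $|H(0)|^2\ge1-4(1-w)$. Using $\zeta\le\sinh\zeta=\tan\theta$ completes Eq. (15).

**(4) The case $m=2$.** Here $\mathcal C^K=-1$ on the whole rail space, so $|H(0)|=\cos\theta$. Both end overlaps have magnitude $\sin\theta$.

Group the terms of Eq. (6) by the first and last elements of $J$. These must be a $v_0$ pass and a later $v_1$ pass, giving $K(K-1)/2$ pairs. The passes in between sum to a contraction. At fixed $\delta_e$, the rms norm of $\mathcal Nf$ is thus at most

$$K(K-1)\lambda\sin^2\theta\le\pi^2\lambda/4.$$

The same grouping, with $Q$ replaced by its mean $L-\bar T$, gives $\|\mathbb E\,\mathcal Nf\|\le(\pi^2/4)[(\ell+p)^2+s]$. Equation (10) implies $P\ge\|Hf\|^2-\|\mathbb E\,\mathcal Nf\|$, and Eq. (16) follows. ∎

## Appendix B: Limits on $N$-pass protocols

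We prove the three statements of Sec. III E.

*Proof:*

**(1) The order is at most $N$.** Let $M(T_1,\dots,T_N)$ map the input qubit to the accepted part of the final photon–spin state. It is affine in each $T_k$. Expand it around $T_k=L$, and let $M_J$ be the part that is linear in each increment $T_k-L$ with $k\in J$ and independent of the others.

Suppose that $M_J(L,\dots,L)=0$ for every nonempty $J$. Inserting the increments $-L$ then gives $M(0,\dots,0)=M(L,\dots,L)$. But $M(0,\dots,0)$ leaves the spin in $|g_1\rangle$. The protocol would be a measure-and-prepare operation, for which $\mathcal F\le1/2$. Hence $M_J(L,\dots,L)\ne0$ for some nonempty $J$.

Now unravel pure dephasing into quantum jumps [20]. A jump at time $t$ in pass $k$ selects the part of $M$ linear in $T_k$, and replaces $T_k$ by

$$\frac{2\sqrt{2\gamma_d}}\kappa\,\bar T|t\rangle\langle t|\bar T.$$

This is a bounded operator. Apart from its prefactor it is continuous in $t$ and $\gamma_d$, and it tends to $L|t\rangle\langle t|L$ as $\gamma_d\to0$.

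We use the following fact: if $\langle h|Lg\rangle\ne0$, then $\langle h|L|t\rangle\langle t|L|g\rangle\ne0$ for some $t$. To see this, put $\tilde g=Lg$ and $\tilde h=L^\dagger h$. Both are continuous with square-integrable derivatives, and

$$\langle h|Lg\rangle=\int\tilde h^*\left(\tilde g+\frac2\kappa\frac{d\tilde g}{dt}\right)dt.$$

If $\tilde h^*\tilde g$ vanished everywhere, then $\tilde g$ and its derivative would vanish on the open set where $\tilde h\ne0$. The integral would then be zero.

Each matrix element of $M_J$ has the form $\langle h|Xg\rangle$ in each of its arguments $X$. Applying the fact to one argument at a time yields jump times for which $M_J$ is nonzero. By continuity, accepted trajectories with one jump in each pass of $J$ have probability at least $C'(\gamma_d/\kappa)^{|J|}$, with $C'>0$.

A jump puts the system in the single state $|e\rangle$ and destroys its entanglement with the other half of the Bell pair. These trajectories therefore have fidelity at most $1/2$. Since $P\le1$ and $|J|\le N$, Eq. (23) follows.

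**(2) Two passes have $P\le16/27$.** In the narrowband resonant limit each $T_k$ is a number, ideally 1. Represent losses by extra modes, and refine the accepted outcomes into orthonormal photon modes.

Insensitivity to first-order errors means that the qubit-to-spin map of each outcome is proportional to a fixed unitary, through first order in every $T_k-1$. Its derivative with respect to $T_k$ has rank at most one, and so must vanish.

Refer all optical modes back to the input. Pass $k$ then acts as $1-2T_k|B_k\rangle\langle B_k|$, where

$$|B_k\rangle=(|\mu_k,g_1\rangle+|\nu_k,g_2\rangle)/\sqrt2$$

and $\mu_k,\nu_k$ now denote normalized photon modes. Put $\rho=\langle\mu_2|\mu_1\rangle$, $\rho'=\langle\nu_2|\nu_1\rangle$ and $Z=\rho+\rho'$. For an input mode $h$ and an accepted mode $w$, write $a_k=\langle\mu_k|h\rangle$ and $b_k=\langle w|\nu_k\rangle$. The amplitude for ending in $|g_2\rangle$ is

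$$-T_1b_1a_1-T_2b_2a_2+T_1T_2b_2Za_1.$$

Its derivatives vanish at $T_1=T_2=1$, so its value there is $-b_2Za_1$. A nonzero value requires $a_2=Za_1$ and $b_1=Zb_2$.

The probability of an outcome is the squared norm of the $g_2$ row of its map. This equals $|b_2Za_1|^2$ for the input that maximizes $|a_1|$. The constraint $b_1=Zb_2$ is linear. The sum over outcomes therefore has the same form, with $w$ the normalized projection of $\nu_2$ onto the accepted modes.

Normalization of $h$ and $w$ gives

$$|\rho'a_1|^2=|a_2-\rho a_1|^2\le(1-|\rho|^2)(1-|a_1|^2),$$

$$|\rho b_2|^2=|b_1-\rho'b_2|^2\le(1-|\rho'|^2)(1-|b_2|^2).$$

If $\{|\rho|,|\rho'|\}=\{0,1\}$, these imply $P\le1/2$. Otherwise, with $X=(|\rho|+|\rho'|)^2$ and $Y=(|\rho|-|\rho'|)^2$, they imply

$$P\le\frac{X(1-|\rho|^2)(1-|\rho'|^2)}{1-XY}=\frac{X\left[1-\frac{X+Y}2+\frac{(X-Y)^2}{16}\right]}{1-XY}.$$

At fixed $X$, the numerator minus $\frac{16}{27}(1-XY)$ is convex in $Y$. It suffices to check the endpoints.

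- If $Y=0$, the bound is $X(1-X/4)^2\le16/27$.
- If one overlap has modulus 1, the numerator is zero.
- If one overlap is zero, then $Y=X\le1$ and the numerator is $X(1-X)\le(1-X^2)/2$.

Hence $P\le16/27$.

**(3) The failure probability is at least $1/(4N^2+1)$.** Keep the setting of part (2), with $N$ passes and all $T_k=1$. The derivative with respect to $T_k$ vanishes only if one of two conditions holds. Either the state has no component along $B_k$ at pass $k$, or $B_k$ subsequently evolves into the rejected subspace.

The rejected part of the final state has norm $\sqrt{1-P}$. In both cases the component along $B_k$ is therefore at most $\sqrt{1-P}$. Each pass then changes the $g_2$ part of the state by at most $\sqrt{2(1-P)}$ in norm.

The accepted maps are proportional to unitaries, so some input ends in $|g_2\rangle$ with probability at least $P/2$. Thus $P/2\le2N^2(1-P)$, which is the claim. ∎
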